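\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\fc}{fc}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\codim}{codim}
\newcommand{\rk}{\operatorname{rank}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Tight polyhedral complexity of the maximum stable set problem\\
for random families and at the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
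\maketitle

\begin{abstract}
Braun, Fiorini and Pokutta proved lower bounds on the size of linear programs for random instances of the maximum stable set problem, in a uniform and a non-uniform model. In the uniform model we determine the order of the exponent, up to a polynomial factor in the size, for every sampling probability and every approximation guarantee. In particular, their bound $2^{\Omega(n/\log n)}$ becomes $2^{\Theta(n)}$. In the non-uniform model we determine the order of the exponent throughout the phase transition of $G(n,p)$. For $p=(1+\eps)/n$ with $\eps\le1$ and $\eps^3n\to\infty$, the smallest linear program has size between $2^{\Omega(\eps^3n)}$ and $n2^{O(\eps^3n)}$ with high probability. The lower bound uses only $0/1$ weights. Polynomial size is therefore lost when $np-1$ passes the order $(\log n/n)^{1/3}$.
\end{abstract}

\section{Introduction}

How many inequalities does a linear program (LP) need to express a combinatorial optimization problem, if its variables may be chosen freely? Yannakakis \cite{Y} showed that the answer is a nonnegative rank, and this has led to lower bounds that need no complexity assumptions. For the maximum stable set problem, Fiorini et al.\ \cite{FMPTW} constructed $n$-vertex graphs requiring size $2^{\Omega(\sqrt n)}$. G\"o\"os, Jain and Watson \cite{GJW} raised this to $2^{\Omega(n/\log n)}$.

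A parallel line of work treats constraint satisfaction problems \cite{CLRS,KMR}. There Kothari and Lin \cite{KL} recently proved the bound $2^{\Omega(n/\log^2n)}$, even for semidefinite programs. The preprint \cite{BI} announces exponential lower bounds for linear and semidefinite formulations. We use neither result, and we claim no novelty for worst-case consequences of our work.

The average case was studied by Braun, Fiorini and Pokutta \cite{BFP}. In their \emph{uniform} model, one LP must serve a random family of graphs, which contains each graph with vertices in $[n]$ independently with probability $p$. They proved a lower bound of $2^{\Omega(n/\log n)}$ for $p\ge2^{-\binom{n/4}{2}+n}$. In their \emph{non-uniform} model, the LP is tailored to one graph $G(n,p)$ and must serve all its induced subgraphs. They proved superpolynomial bounds for $n^{-1}\log^{6+\gamma}n\le p=o(1/\log n)$, where $\gamma>0$ is fixed. Their exponent is of order $(np)^{1/4}/\sqrt{\log n}$ for sparse graphs and never exceeds $O(\sqrt{(\log n)/p})$. Their upper bound is $2^{O(\log^2n/p)}$.

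\subsection{Contribution}

We strengthen both main theorems of \cite{BFP}, in the models defined there. Below, $\fc$ denotes the least size of an LP.

\paragraph{Uniform model}
Write $p=2^{\delta n^2-\binom n2}$, and allow relative error $\rho\ge0$. Main Theorem~\ref{thm:uniform} shows that for $\delta\ge10/n$,
\[
\log\fc=\Theta\left(\frac{n}{1+\rho}\max\Bigl\{\delta^2,\frac{\delta}{\log n}\Bigr\}\right)+O(\log n).
\]
For smaller $\delta$ the size is polynomial. The range of \cite{BFP} is $\delta\ge15/32-o(1)$, and there the exact problem has complexity $2^{\Theta(n)}$. The lower bound follows the reduction of \cite{BFP}, but uses atypical members of the family. The upper bound needs a new LP and a count of the graphs with small stability number.

\paragraph{Non-uniform model}
For $p=(1+\eps)/n$ with $\eps\le1$ and $\eps^3n\to\infty$, Main Theorem~\ref{thm:nonuniform} shows that
\[
\log\fc=\Theta(\eps^3n)+O(\log n).
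\]
This locates the threshold for superpolynomial size and gives $2^{\Theta(n)}$ for every fixed average degree above $1$. The exponent has the same order as the treewidth \cite{DEK}. For $2/n\le p=o(1)$ we obtain the lower bound $2^{\Omega(1/p)}$. This improves on \cite{BFP} throughout their superpolynomial range, but we do not claim that it is tight when $np\to\infty$.

Two features make the sparse case difficult. The random graph has few short cycles, whereas the usual reductions create many. Also, with $0/1$ weights one cannot enforce consistency by large penalties. We therefore construct a hard unweighted graph that is itself sparse and random. We then find it in the giant component by using the randomness of the component's own edges.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the definitions and states the results that we quote. Sections~\ref{sec:uniform} and~\ref{sec:nonuniform} treat the two models and can be read independently. Section~\ref{sec:conclusion} records what our proofs leave undecided.

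\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and \emph{w.h.p.} means with probability tending to $1$. The stability number of $G$ is $\alpha(G)$. For a vector $z$ we write $z^T=\prod_{i\in T}z_i$.

\subsection{Formulations and nonnegative rank}

A maximization problem has finitely many solutions $s$ and objective functions $f$, and each $f$ comes with a guarantee $f^*\ge\max_sf(s)$. An \emph{LP formulation} consists of a polyhedron, a point $x^s$ of it for each $s$, and a linear function for each $f$. This function must equal $f(s)$ at $x^s$ and be at most $f^*$ on the polyhedron. The \emph{formulation complexity} $\fc$ is the least number of inequalities in a formulation.

The \emph{slack matrix} is $M(f,s)=f^*-f(s)$. Its nonnegative rank $\rk M$ is the least number of nonnegative rank-one matrices with sum $M$. The factorization theorem \cite[Theorem 2.7]{BFP} states that
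\begin{equation}\label{eq:fact}
\rk M-1\le\fc\le\rk M.
\end{equation}

\subsection{The two stable set problems}

\begin{defn}[Uniform model]
Let $\cG$ be a family of graphs with vertex sets in $[n]$, and let $\rho\ge0$. The solutions are all sets $S\subseteq[n]$. Each $G\in\cG$ has guarantee $(1+\rho)\alpha(G)$ and an objective $f_G$ such that
\begin{enumerate}
\item[(a)] $\max_Sf_G(S)=\alpha(G)$;
\item[(b)] $f_G(S)=|S\cap V(G)|$ whenever $|S\cap V(G)|\le1$.
\end{enumerate}
The minimum of $\fc$ over all such objectives is $\fc(\STAB^u(\cG,\rho))$.
\end{defn}

\begin{defn}[Non-uniform model]
For a graph $G$, the solutions of $\STAB(G)$ are its stable sets $S$. Each $W\subseteq V(G)$ gives the objective $|S\cap W|$ with guarantee $\alpha(G[W])$. The slack matrix is
\[
M_G(W,S)=\alpha(G[W])-|S\cap W|.
\]
\end{defn}

Lower bounds on $\fc(\STAB(G))$ also apply to the extension complexity of the stable set polytope.

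\subsection{Unique disjointness and the giant component}

\begin{thm}[Braverman and Moitra \cite{BM}; Braun and Pokutta \cite{BP}]\label{thm:udisj}
There is $c_0>0$ with the following property. Let $R\ge1$, and let $M$ be a nonnegative matrix indexed by pairs of subsets $a,b\subseteq[j]$. If $M(a,b)=R-|a\cap b|$ whenever $|a\cap b|\le1$, then $\rk M\ge2^{c_0j/R}$.
\end{thm}

\begin{thm}[{Ding, Kim, Lubetzky and Peres \cite[Theorem 2 and Section 3]{DKLP}}]\label{thm:giant}
Let $\eps\to0$ and $\eps^3n\to\infty$. A property holds w.h.p.\ for the largest component of $G(n,(1+\eps)/n)$ if it holds w.h.p.\ for a random graph of the following form.
\begin{enumerate}
\item Draw a degree sequence with minimum degree at least $3$. W.h.p.\ it has $\nu=(4/3+o(1))\eps^3n$ vertices and $(3+o(1))\nu$ half-edges. Pair the half-edges uniformly at random. The resulting multigraph is the \emph{kernel}.
\item Replace the kernel edges by paths whose lengths are independent geometric variables on $\{1,2,\dots\}$, with a common parameter $(1+o(1))\eps$.
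\item Attach a random tree to each vertex.
\end{enumerate}
\end{thm}

In this range, w.h.p.\ every other component has at most one cycle \cite[Chapter 5]{JLR}.

\section{Tight bounds in the uniform model}\label{sec:uniform}

\begin{mainthm}[Complexity of a random family]\label{thm:uniform}
There are constants $c,C>0$ such that the following holds for large $n$. Let $p=2^{\delta n^2-\binom n2}\le1$ with $\delta\ge10/n$. Let $\cG$ contain each graph with vertex set in $[n]$ independently with probability $p$. For $\rho\ge0$ put
\[
r=\min\{1/\delta,\log n\},\qquad \Phi=\frac{\delta n}{(1+\rho)r}.
\]
Then
\[
2^{c\Phi}-2\le\fc(\STAB^u(\cG,\rho))\le n^C2^{C\Phi}.
\]
The lower bound holds with probability at least $1-2^{-2^n}$, and the upper bound holds w.h.p.
\end{mainthm}

Passing to a subfamily cannot increase $\fc$, so the complexity is polynomial w.h.p.\ when $\delta<10/n$.

The upper bound rests on two lemmas. The first follows from Balogh and Samotij \cite[Theorem 1.2]{BS} when $t\le\log n/(121\log\log n)$, but we need it up to order $\log n$. Our proof uses the cut norm \cite{FK} and a minimax argument of the kind used for dense model theorems \cite{RTTV}.

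\begin{lem}\label{lem:count}
There is $c_1>0$ such that $\PP[\alpha(G(n,1/2))<t]\le2^{-c_1n^2/t}$ for all large $n$ and all integers $2\le t\le(\log n)/100$.
\end{lem}

\begin{proof}
By complementation we may consider graphs without a $t$-clique. Identify graphs and sets of ordered pairs with $0/1$ matrices. Put
\[
\langle X,Y\rangle=n^{-2}\sum_{u,v}X_{uv}Y_{uv},\qquad
\|X\|=\max_{x,y\in\{\pm1\}^n}\langle X,xy^\top\rangle .
\]
Let $\eta=n^{-1/10}$ and $\zeta=16^{2t}\eta\le n^{-1/50}$.

\emph{Claim.} Let $B$ be a set of at most $n^2/(100t)$ ordered pairs, with complement $H$. If some $X$ satisfies $0\le X\le4G$ entrywise and $\|X-H\|\le\eta$, then $G$ has a $t$-clique.

We build the clique one vertex at a time. After $i<t$ steps we have an $i$-clique and a function $w\colon[n]\to[0,16^i]$ of mean $1$. It is supported on the common neighbors of the clique, and $\beta:=\langle B,ww^\top\rangle\le1/(10t)$. Initially $w=1$.

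Pick $v$ with probability $w(v)/n$. Let $w_v(u)=w(u)X_{vu}$, and let $\mu_v$ be the mean of $w_v$. Then
\[
\E(1-\mu_v)_+\le\beta+\zeta,\qquad \E\langle B,w_vw_v^\top\rangle\le\beta+5\zeta .
\]
For the first bound, write $1-X=B+(H-X)$ and use $\|X-H\|\le\eta$. The second expectation is the average of $w(v)w(u)w(u')B_{uu'}X_{vu}X_{vu'}$ over all triples. With $u'$ fixed, replacing $X_{vu}$ by $H_{vu}\le1$ costs at most $4\zeta$. With $u$ fixed, then replacing $X_{vu'}$ by $H_{vu'}\le1$ costs at most $\zeta$.

For $\mu\ge0$ we have $\mu^2\one[\mu\ge1/4]\ge1-2(1-\mu)_+$. Hence some $v$ with $w(v)>0$ and $\mu_v\ge1/4$ satisfies
\[
\frac{\langle B,w_vw_v^\top\rangle}{\mu_v^2}\le\frac{\beta+5\zeta}{1-2\beta-2\zeta}\le(1+1/t)(\beta+5\zeta).
\]
Add $v$ to the clique and replace $w$ by $w_v/\mu_v\le16^{i+1}$. Over $t$ steps, $\beta$ stays below $e(1/(100t)+5t\zeta)\le1/(10t)$. This proves the claim.

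Now let $G$ have no $t$-clique, and start with $B=\emptyset$. Suppose that $|B|\le n^2/(100t)$. By the claim and the minimax theorem, some convex combination $\psi$ of sign matrices $xy^\top$ has $\langle H-X,\psi\rangle>\eta$ for all $0\le X\le4G$. Take $X=4GH\one[\psi>0]$, with entrywise products. This gives
\[
\langle H(1-4G),\psi_+\rangle>\eta .
\]
By sampling, some average $\psi'$ of $\lceil36/\eta^2\rceil$ such sign matrices has mean absolute distance at most $\eta/6$ from $\psi$. So $\langle H(1-4G),\psi'_+\rangle\ge\eta/2$. Since $\psi'_+=\int_0^1\one[\psi'>s]\,ds$, some set $A=\{\psi'>s\}\setminus B$ has
\[
|A|-4|A\cap G|\ge\eta n^2/2.
\]
Add $A$ to $B$ and repeat.

After at most $2/\eta$ rounds we have $|B|>n^2/(100t)$ and $|B\cap G|\le|B|/4$. Each round is described by $O(n\eta^{-2})$ bits, so only $2^{O(n^{1.3})}$ sets $B$ can arise. For each of them, Hoeffding's inequality shows that $G(n,1/2)$ satisfies $|B\cap G|\le|B|/4$ with probability $2^{-\Omega(n^2/t)}$. A union bound finishes the proof.
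\end{proof}

\begin{lem}\label{lem:LP}
Let $8\le R\le n$. Suppose that every $G\in\cG$ with at least one vertex has $|V(G)|\ge n-j$ and $(1+\rho)\alpha(G)\ge R$. Then $\fc(\STAB^u(\cG,\rho))=O(n^42^{8j/R})$.
\end{lem}

\begin{proof}
We may assume that $n$ is large. Draw a list of $K=\lceil n^32^{8j/R}\rceil$ independent subsets of $[n]$, each containing every element independently with probability $4/R$. Fix $V$ with $|V|\ge n-j$. A random set lies in $V$ with probability at least $(1-4/R)^j\ge2^{-8j/R}$. Let $\mathcal X_V$ be the sublist of sets that lie in $V$.

For $v\in V$, the expected number of members of $\mathcal X_V$ containing $v$ is at least $4n^2$. By Chernoff's bound, we can fix a list for which all these numbers, and all sizes $|\mathcal X_V|$, are within a factor $2$ of their means. Each $v\in V$ then lies in a fraction $\pi_V(v)\ge1/R$ of the members of $\mathcal X_V$.

For $V=V(G)\ne\emptyset$ and $t=|S\cap V|$, define
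\[
g_V(S)=\frac1{|\mathcal X_V|}\sum_{\substack{X\in\mathcal X_V\\ S\cap X\ne\emptyset}}\frac1{\pi_V(\min(S\cap X))},
\qquad f_G(S)=g_V(S)-R\binom t2,
\]
except that $f_G([n])=\alpha(G)$. We have $0\le g_V\le R$, and $g_V(S)=t$ when $t\le1$. So (a) and (b) hold. The graph without vertices contributes a zero row.

Outside the column $S=[n]$, the slack is
\[
\bigl((1+\rho)\alpha(G)-R\bigr)+\bigl(R-g_V(S)\bigr)+R\binom t2 .
\]
The first term has nonnegative rank at most $1$, and the last at most $\binom n2$. The middle term has nonnegative rank at most $K(n+1)$. Indeed, it is a sum of nonnegative rank-one matrices, one for each $X$ and each value of $\min(S\cap X)$, counting an empty intersection as one more value. Now apply \eqref{eq:fact}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:uniform}]
\emph{Lower bound.} Let $j=\lfloor\delta n/4\rfloor\ge\delta n/8$. For $a\subseteq[j]$ put $V_a=a\cup\{j+1,\dots,n\}$. There are at least $2^{\binom n2-\delta n^2/4}$ graphs on $V_a$.

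At least half of them have $\alpha\le3\log n$, by the first moment bound. Also, making the parts of an equitable partition into $\lceil2/\delta\rceil$ cliques prescribes at most $\delta n^2/4$ edges and forces $\alpha\le3/\delta$. So a fraction at least $2^{-\delta n^2/4}$ of the graphs on $V_a$ have $\alpha\le3r$. The expected number of these in $\cG$ is at least $2^{\delta n^2/2}$. Therefore, except with probability
\[
2^j\exp(-2^{\delta n^2/2})\le2^{-2^n},
\]
the family contains such a graph $G_a$ for every $a$.

Take any objectives satisfying (a) and (b), and restrict the slack matrix to the rows $G_a$ and the columns $b\subseteq[j]$. Let $R=3(1+\rho)r$, and add $R-(1+\rho)\alpha(G_a)\ge0$ to row $G_a$. This raises the nonnegative rank by at most $1$ and gives a matrix as in Theorem~\ref{thm:udisj}. Hence $\fc\ge2^{c_0\Phi/24}-2$.

\emph{Upper bound.} Omitting $i$ vertices removes at least $i(n-1)/2$ pairs. So the expected number of members that omit more than $4\delta n$ vertices is at most $2^{n+\delta n^2-2\delta n(n-1)}=o(1)$.

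Let $t=\lfloor c_2r\rfloor$ for a small constant $c_2>0$. If $t\ge2$, then $\delta\le1/8$, so w.h.p.\ all members have at least $n/2$ vertices. By Lemma~\ref{lem:count}, the expected number of such members with $\alpha<t$ is at most $2^{n+\delta n^2-c_1n^2/(4t)}=o(1)$. Thus w.h.p.\ every member with at least one vertex has $\alpha\ge c_2r/2$. For $t\le1$ this conclusion is trivial.

Let $R=\min\{n,(1+\rho)c_2r/2\}$. If $R\ge8$, apply Lemma~\ref{lem:LP} with $j=4\delta n$. Otherwise $(1+\rho)r=O(1)$, so $\Phi=\Omega(n)$. The bound $\fc\le2^n$ given by the number of columns then suffices.
\end{proof}

\section{The phase transition in the non-uniform model}\label{sec:nonuniform}

We work with the parameter
\[
h(G)=\log(\rk M_G+2).
\]
By \eqref{eq:fact}, we have $2^{h(G)}-3\le\fc(\STAB(G))\le2^{h(G)}$. We first describe how $h$ behaves under two graph operations.

\begin{lem}\label{lem:delete}
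For every vertex $v$ we have $h(G-v)\le h(G)\le h(G-v)+1$.
\end{lem}

\begin{proof}
The matrix $M_{G-v}$ is a submatrix of $M_G$, which gives the first inequality. For the second, split the columns according to whether $v\in S$. If $v\notin S$, let $W'=W\setminus\{v\}$. If $v\in S$, obtain $W'$ from $W$ by removing $v$ and its neighbors. In both cases
\[
M_G(W,S)=M_{G-v}(W',S\setminus\{v\})+\bigl(\alpha(G[W])-\alpha(G[W'])-\one[v\in S\cap W]\bigr).
\]
On each group of columns, the last term is a nonnegative function of $W$ alone. Hence $\rk M_G\le2(\rk M_{G-v}+1)$.
\end{proof}

The second operation reverses the classical folding of vertices of degree two; see \cite{CKJ}. It includes the odd subdivisions used in \cite{BFP}.

\begin{defn}
A graph $F$ is an \emph{unfolding} of $\Gamma$ if $V(F)$ is partitioned into sets $T_v$, for $v\in V(\Gamma)$, as follows. Each $T_v$ induces a tree, properly colored black and white. Each white vertex has exactly two neighbors in $F$, both in its own tree. For $u\ne v$, some edge joins $T_u$ to $T_v$ if and only if $uv\in E(\Gamma)$.
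\end{defn}

\begin{lem}\label{lem:unfold}
If $F$ is an unfolding of $\Gamma$, then $h(F)\ge h(\Gamma)$.
\end{lem}

\begin{proof}
Let $T_v$ have $t_v$ white vertices. Counting its edges shows that it has $t_v+1$ black vertices. After deleting any one black vertex, $T_v$ has a perfect matching: root the tree at that vertex and match each white vertex to its child. So a stable set has at most $t_v$ vertices in $T_v$, unless it contains all the black ones. The vertices $v$ for which this happens form a stable set of $\Gamma$.

For $W\subseteq V(\Gamma)$ let $\widehat W=\bigcup_{v\in W}T_v$. For a stable set $S$ of $\Gamma$, let $\widehat S$ contain the black vertices of $T_v$ for $v\in S$, and the white vertices of $T_v$ for $v\notin S$. Then $\widehat S$ is stable, and
\[
|\widehat S\cap\widehat W|=|S\cap W|+\sum_{v\in W}t_v,\qquad
\alpha(F[\widehat W])=\alpha(\Gamma[W])+\sum_{v\in W}t_v.
\]
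Thus $M_\Gamma$ is a submatrix of $M_F$.
\end{proof}

\subsection{From rank-one matrices to subcubes}

We follow the strategy of \cite{CLRS,GLMWZ,KMR} and turn nonnegative rank-one matrices into nonnegative combinations of subcube indicators. We use a noisy version of Sherstov's pattern matrices \cite{Sh}. Noise is also central in \cite{KL}. For a tight bound, the block size $m$ must be constant.

Let $y=(j_i,w_i)_{i\in[N]}$ range over $([m]\times\{\pm1\})^N$, and let $x$ range over $\{\pm1\}^{N\times m}$. Fix $\theta\in(0,1)$. For $z\in\{\pm1\}^N$, let $\mu_z$ be the distribution of $(y,x)$ with density
\[
\prod_{i=1}^N(1+\theta z_iw_ix_{i,j_i})
\]
relative to the uniform distribution. Equivalently, $x$ and the $j_i$ are independent and uniform, and $w_i=z_i\xi_ix_{i,j_i}$ for independent signs $\xi_i$ of mean $\theta$. Under every $\mu_z$, the variable $y$ is uniform. In this section, norms are $L^2$ norms for the uniform distribution.

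\begin{lem}\label{lem:lift}
Suppose that $(1-\theta^2)(m-1)\ge64$. For all nonnegative functions $a(y)$ and $b(x)$ there are numbers $c_Q\ge0$, indexed by the subcubes $Q$ of $\{\pm1\}^N$, such that
\[
\E_{\mu_z}[a(y)b(x)]=\sum_Qc_Q\one_Q(z)\quad\text{for all }z,
\qquad
\sum_Q2^{\codim Q}c_Q\le\|a\|\,\|b\|.
\]
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. In the first block, write $a=a_j+w_1a'_j$ when $j_1=j$. Let $b_0$ and $b_j$ be the averages of $b$ and $x_{1,j}b$ over the first block. These are functions of the other blocks, with $|a'_j|\le a_j$ and $|b_j|\le b_0$. Put
\[
A_0=\E_j\|a_j\|^2,\quad A_1=\E_j\|a'_j\|^2,\quad B_0=\|b_0\|^2,\quad B_1=\sum_{j=1}^m\|b_j\|^2 .
\]
By Parseval's identity, $A_0+A_1=\|a\|^2$ and $B_0+B_1\le\|b\|^2$.

Averaging $ab$ over the first block under $\mu_z$ gives $\E_j[a_jb_0+\theta z_1a'_jb_j]$. We have the identity
\[
a_jb_0+\theta z_1a'_jb_j
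=\frac12\sum_{s=\pm1}(a_j+s\theta|a'_j|)(b_0-s|b_j|)
+2\theta\sum_{s,t=\pm1}\one[z_1=st]\,(sa'_j)_+(tb_j)_+ .
\]
All factors on the right are nonnegative, so the induction hypothesis applies to each product.

By Cauchy--Schwarz over $j$ and $s$, the first sum contributes at most
\[
\sqrt{A_0+\theta^2A_1}\,\sqrt{B_0+B_1/m}
\]
to $\sum_Q2^{\codim Q}c_Q$. In the second sum, each codimension grows by one. Since $\|f_+\|+\|(-f)_+\|\le\sqrt2\|f\|$, that sum contributes at most
\[
8\theta\,\E_j\bigl[\|a'_j\|\|b_j\|\bigr]\le8\sqrt{A_1B_1/m}\le\sqrt{(1-\theta^2)A_1}\,\sqrt{(1-1/m)B_1}.
\]
By Cauchy--Schwarz again, the total is at most $\sqrt{A_0+A_1}\sqrt{B_0+B_1}$.
\end{proof}

\subsection{A hard random gadget}

Let $k=2^\ell-1$ be a sufficiently large absolute constant, and put
\[
\theta=1-\frac1k,\qquad m=64k+1,\qquad \Delta=\frac{(2m)^k}{64(k+1)} .
\]
Then $\Delta$ is an integer, and Lemma~\ref{lem:lift} applies.

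The random graph $\Gamma(N)$ has $2mN$ vertices called \emph{literals} and $\Delta N$ vertices called \emph{clauses}. The literals are the triples $(i,j,\sigma)\in[N]\times[m]\times\{\pm1\}$. We call $i$ the \emph{block} and $(i,j)$ the \emph{variable} of the literal. The two literals of each variable are adjacent. Each clause $e$ has $k$ \emph{slots}. Slot $t$ receives an independent uniform literal $(i_{e,t},j_{e,t},\sigma_{e,t})$, and $e$ is joined to that literal.

\begin{prop}\label{prop:gadget}
There is $c_3>0$ such that w.h.p.\ every graph $\Gamma'$ obtained from $\Gamma(N)$ by deleting at most half of the clauses has $h(\Gamma')\ge c_3N$.
\end{prop}

\begin{proof}
Identify $[k]$ with the nonzero vectors of $\mathbb F_2^\ell$. Let $\cC\subseteq\{\pm1\}^k$ be the Hadamard code, whose $k+1$ words are $((-1)^{u\cdot t})_{t\in[k]}$ for $u\in\mathbb F_2^\ell$. Let $\cC^\perp$ consist of the subsets of $[k]$ with sum zero. It is a group under symmetric difference, and its nonempty members have at least three elements. Moreover,
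\begin{equation}\label{eq:code}
\one[v\in\cC]=\frac1{|\cC^\perp|}\sum_{T\in\cC^\perp}v^T .
\end{equation}
As auxiliary randomness, give each clause an independent uniform vector $\phi_e\in\{\pm1\}^k$.

\emph{Step 1: a linear functional.} This is the construction of \cite{Gr,Sc,Tu}. The \emph{excess} of a set of $s$ clauses is $ks$ minus the number of distinct blocks in their slots. For $s\le N/k$, the probability that some $s$ clauses have excess above $5s/4$ is at most
\[
\binom{\Delta N}{s}2^{ks}\Bigl(\frac{ks}{N}\Bigr)^{5s/4}\le\bigl(O(1)\,(s/N)^{1/4}\bigr)^s .
\]
So for a small constant $\kappa>0$, w.h.p.\ this happens for no $s\le\kappa N$. Assume this from now on.

For a tuple $U=(U_e)_e$ with $U_e\in\cC^\perp$, let $|U|$ be the number of its nonempty entries. Let $\partial U$ be the set of blocks that occur an odd number of times as $i_{e,t}$ with $t\in U_e$. Put $\phi^U=\prod_e\phi_e^{U_e}$.

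Suppose that $|U|=s\le\kappa N$. At most $5s/2$ slots of these $s$ clauses share their block with another such slot, while $U$ uses at least $3s$ slots. Therefore
\begin{equation}\label{eq:expand}
|\partial U|\ge|U|/2\qquad\text{whenever }|U|\le\kappa N.
\end{equation}

Define a linear functional $\pE$ on functions of $z\in\{\pm1\}^N$ as follows. If $T=\partial U$ with $|U|\le\kappa N/2$, set $\pE z^T=\phi^U$. By \eqref{eq:expand}, such a $U$ is unique. For all other $T$, set $\pE z^T=0$. In particular, $\pE1=1$.

Let $Q$ be the subcube on which $z_J=\zeta$. Then
\[
\pE\one_Q=2^{-|J|}\sum_{|U|\le\kappa N/2,\ \partial U\subseteq J}\zeta^{\partial U}\phi^U\ \ge\ -1 .
\]
If $|J|\le\kappa N/4$, then \eqref{eq:expand} shows that the tuples in this sum form a group. The summand is a character of that group, so in this case $\pE\one_Q\ge0$. Lemma~\ref{lem:lift} now gives
\begin{equation}\label{eq:rankone}
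\pE\bigl[\E_{\mu_z}[a(y)b(x)]\bigr]\ge-2^{-\kappa N/4}\|a\|\|b\|
\qquad\text{for all }a,b\ge0.
\end{equation}

\emph{Step 2: rows and columns.} Let $S(x)$ contain all literals $(i,j,-x_{i,j})$, and each clause $e$ with $x_{i_{e,t},j_{e,t}}=\sigma_{e,t}$ for all $t$. This set is stable.

Let $W(y)$ contain the $2N$ literals $(i,j_i,\pm1)$, and each clause $e$ such that
\[
j_{e,t}=j_{i_{e,t}}\ \text{ for all }t
\qquad\text{and}\qquad
(\phi_{e,t}\,\sigma_{e,t}\,w_{i_{e,t}})_{t\in[k]}\in\cC .
\]
The set $S(x)\cap W(y)$ contains exactly $N$ literals. For a clause $e$ with $k$ distinct blocks, the second description of $\mu_z$ gives
\[
\PP_{\mu_z}[e\in S(x)\cap W(y)]
=(2m)^{-k}\,\PP_\xi\bigl[(\phi_{e,t}\,z_{i_{e,t}}\,\xi_{i_{e,t}})_t\in\cC\bigr].
\]
For $T\in\cC^\perp$ we have $\pE\prod_{t\in T}\phi_{e,t}z_{i_{e,t}}=1$. So \eqref{eq:code} yields
\begin{equation}\label{eq:planted}
\pE\bigl[\PP_{\mu_z}[e\in S(x)\cap W(y)]\bigr]
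=(2m)^{-k}\,\PP_\xi\bigl[(\xi_{i_{e,t}})_t\in\cC\bigr]\ge\tfrac12(2m)^{-k}.
\end{equation}
The inequality holds because all $k$ signs equal $1$ with probability $(1-\frac1{2k})^k\ge\frac12$.

\emph{Step 3: the stability number.} Fix $y$, and consider the randomness of $\Gamma=\Gamma(N)$ and $\phi$. Each clause lies in $W(y)$ independently with probability $(k+1)(2m)^{-k}$. The expected number of such clauses is $N/64$, so w.h.p.\ there are at most $N/20$. Given which clauses they are, their literals are independent and uniform among the $2N$ literals of $W(y)$, because the $\phi_e$ are uniform.

For a set $Y$ of these clauses, let $q(Y)$ count the variables both of whose literals have a neighbor in $Y$. Then
\[
\alpha(\Gamma[W(y)])=N+\max_Y\bigl(|Y|-q(Y)\bigr).
\]
Let $\beta\in\{10^{-3},1\}$ and $|Y|=\lceil\beta N/k\rceil$. Such a set has $\beta N+O(1)$ slots, so
\[
\E q(Y)=(1+o(1))(1-e^{-\beta/2})^2N\ge\beta^2N/9 .
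\]
Changing one slot changes $q(Y)$ by at most $1$. By the bounded differences inequality,
\[
\PP[q(Y)<\beta^2N/20]\le e^{-\beta^3N/300}.
\]
There are only $\exp(O(N\log k/k))$ choices of $Y$. As $k$ is large, w.h.p.\ all of them have $q(Y)\ge\beta^2N/20$, for both values of $\beta$.

Since $q$ is monotone, two conclusions follow. If $|Y|\ge N/k$, then $q(Y)\ge N/20\ge|Y|$. If $N/(1000k)\le|Y|<N/k$, then $q(Y)\ge10^{-6}N/20\ge|Y|$. Hence w.h.p.\ $\alpha(\Gamma[W(y)])\le N+N/(1000k)$.

The failure probability does not depend on $y$, and the stability number is always $O(N)$. By Markov's inequality, w.h.p.\ $\Gamma$ and $\phi$ satisfy
\begin{equation}\label{eq:null}
\E_y\,\alpha(\Gamma[W(y)])\le N+\frac{N}{1000k}+o(N).
\end{equation}

\emph{Step 4: conclusion.} W.h.p.\ only $o(N)$ clauses repeat a block. Fix $\Gamma$ and $\phi$ with this property and with \eqref{eq:expand} and \eqref{eq:null}. Given $\Gamma'$, delete from it the clauses that repeat a block; this does not increase $h$.

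Let $A(y,x)$ be the entry of $M_{\Gamma'}$ at the restrictions of $W(y)$ and $S(x)$. Recall that $y$ is uniform under each $\mu_z$. By \eqref{eq:planted} and \eqref{eq:null},
\[
\pE\bigl[\E_{\mu_z}A\bigr]\le\frac N{1000k}-\frac{N}{256(k+1)}+o(N)\le-\frac N{1000k}.
\]
On the other hand, $A$ is a sum of $\rk M_{\Gamma'}$ products $a(y)b(x)$ of nonnegative functions. Each has $\|a\|\|b\|\le\max A\le(1+\Delta)N$. So \eqref{eq:rankone} gives
\[
\rk M_{\Gamma'}\ge\frac{2^{\kappa N/4}}{1000k(1+\Delta)} .\qedhere
\]
\end{proof}

\subsection{Finding the gadget in the giant component}

\begin{prop}\label{prop:embed}
There is an absolute constant $c_4>0$ with the following property. If $\eps\to0$ and $\eps^3n\to\infty$, then w.h.p.\ $h(G(n,(1+\eps)/n))\ge c_4\eps^3n$.
\end{prop}

\begin{proof}
It suffices to consider the graph $G$ of Theorem~\ref{thm:giant}, and only its simple outcomes matter. Condition on a degree sequence with $\nu=(4/3+o(1))\eps^3n$ vertices and $(3+o(1))\nu$ half-edges. We expose the pairing and the lengths in stages.

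\emph{Step 1: a long path with free half-edges.} We run a depth-first search, as in \cite{KS}, maintaining a path in the kernel. If its last vertex has an unpaired half-edge, expose the partner. If the partner belongs to an unvisited vertex, append that vertex. Otherwise call the new edge a \emph{collision}. If the last vertex has no unpaired half-edge, remove it from the path. If the path is empty, start at an unvisited vertex. Stop after $T=\lfloor\nu/1000\rfloor$ exposures, and call the final path $P$.

At most $2T$ vertices are visited, and they carry at most $6T+o(\nu)$ half-edges. So each exposure is a collision with conditional probability at most $0.003$. W.h.p.\ the number $\gamma$ of collisions is at most $T/100$.

Let $\lambda$ be the number of removed vertices. Each has at least two half-edges that lead to a removed child or belong to a collision. Thus $2\lambda\le\lambda+2\gamma$. The path $P$ has at least $T-\gamma-\lambda$ vertices, and at most $2\gamma+\lambda$ of them have no unpaired half-edge. So at least $T-7\gamma\ge\nu/2000$ vertices of $P$ have one. Choose one unpaired half-edge at each such vertex, and call it a \emph{candidate}.

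\emph{Step 2: ports.} Choose a constant $s_1$ with $\PP[\mathrm{Bin}(s_1,10^{-6})\ge k]\ge0.99$. Then choose an integer constant $s_2$ with $2ms_2\ge\Delta\max\{s_1,100k^2\}$. Put
\[
N=\Bigl\lfloor\frac{\nu}{10^5ms_2}\Bigr\rfloor,\qquad L=2ms_2N=(2+o(1))10^{-5}\nu .
\]

Expose the lengths along $P$. Call a candidate even or odd according to its distance from the start of the subdivided path. Scan the candidates in order, and select \emph{ports} among them as follows. For each of the $mN$ variables, select the next $s_2$ even candidates for its first literal, and then the next $s_2$ odd candidates for its second. Afterwards, select the next $s_1$ even candidates for each of the $\Delta N$ clauses.

We need $L$ literal ports and at most $L$ clause ports. Each candidate after the first has the wanted parity with conditional probability at least $1/3$. So w.h.p.\ the scan ends within $8L<\nu/2000$ candidates.

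\emph{Step 3: the slots.} Expose the remaining pairing, which is uniform, and the remaining lengths. Call a clause port \emph{good} if it is paired with a literal port and the resulting path has odd length. This has probability at least $3\cdot10^{-6}$. These events are asymptotically independent for any bounded number of clause ports. By Chebyshev's inequality, w.h.p.\ at least $0.9\Delta N$ clauses have $k$ or more good ports. Use the first $k$ good ports of each such clause as its slots.

Condition on the set of good ports. By symmetry, the map $\pi$ from these slots to their partners is a uniformly random injection into the $L$ literal ports. We couple it with independent choices $\pi'$. Go through the slots in order. At a slot $t$ preceded by $u$ others, with probability $u/L$ let $\pi'(t)$ be uniform among the $u$ earlier values of $\pi$. Otherwise let $\pi'(t)=\pi(t)$. Given the past, $\pi'(t)$ is uniform on all $L$ ports. Give the slots of the remaining clauses independent uniform values of $\pi'$.

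Every literal has $s_2$ ports, so $\pi'$ defines a graph distributed as $\Gamma(N)$. The slots are altered independently, each with probability at most $k\Delta N/L\le1/(100k)$. Hence w.h.p.\ at least half of all clauses have $k$ slots on which $\pi'=\pi$. Let $\Gamma'$ retain exactly these clauses. By Proposition~\ref{prop:gadget}, w.h.p.\ $h(\Gamma')\ge c_3N$.

\emph{Step 4: the unfolding.} For each vertex $v$ of $\Gamma'$, take the part of the subdivided path from the first to the last port of $v$. Color it alternately, so that the vertices carrying its ports are black. These parts are disjoint.

Every edge of $\Gamma'$ corresponds to one or more odd paths between black vertices. For a variable, this is the part of $P$ between its two literals. For a slot, it is the subdivided kernel edge at that slot. Let $F$ be the union of all these parts and odd paths. Assign the interior of each odd path to the tree at one of its ends, continuing the alternating coloring. The last edge of the path then joins two black vertices. Thus $F$ is an unfolding of $\Gamma'$.

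The graph $F$ is a union of entire subdivided kernel edges. So every edge of $G[V(F)]$ outside $F$ is a kernel edge of length one. W.h.p.\ there are $o(\nu)$ of those, since $\eps\to0$. Let $X$ contain one end of each. Then $F-X$ is an induced subgraph of $G$, and Lemmas~\ref{lem:delete} and~\ref{lem:unfold} give
\[
h(G)\ge h(F-X)\ge h(F)-|X|\ge c_3N-o(\nu)=\Omega(\eps^3n).\qedhere
\]
\end{proof}

\subsection{Matching bounds with high probability}

\begin{mainthm}[Complexity of a sparse random graph]\label{thm:nonuniform}
There are absolute constants $c,C>0$ such that the following hold w.h.p.\ for $G=G(n,p)$.
\begin{enumerate}
\item[(i)] If $p=(1+\eps)/n$ with $\eps\le1$ and $\eps^3n\to\infty$, then
\[
2^{c\eps^3n}\le\fc(\STAB(G))\le n\,2^{C\eps^3n}.
\]
\item[(ii)] If $2/n\le p=o(1)$, then $\fc(\STAB(G))\ge2^{c/p}$.
\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor:threshold}
If $np-1\le O((\log n/n)^{1/3})$, then w.h.p.\ $\fc(\STAB(G(n,p)))\le n^{O(1)}$. If $(np-1)(n/\log n)^{1/3}\to\infty$ and $p=o(1/\log n)$, then w.h.p.\ it is $n^{\omega(1)}$. If $np>1$ is fixed, then w.h.p.\ it is $2^{\Theta(n)}$.
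\end{cor}

\begin{proof}[Proof of Main Theorem~\ref{thm:nonuniform}]
The stable set polytope of a tree on $t$ vertices is described by its edge inequalities and $0\le x\le1$. So its slack matrix has nonnegative rank $O(t)$. By Lemma~\ref{lem:delete}, the same holds for a connected graph with one cycle. Slacks add over components. Hence $h\le\log n+O(1)$ whenever every component has at most one cycle.

Let $\eps\to0$ and $\eps^3n\to\infty$. W.h.p., deleting the $(4/3+o(1))\eps^3n$ kernel vertices leaves a graph of this kind. Lemma~\ref{lem:delete} and Proposition~\ref{prop:embed} therefore give, w.h.p.,
\begin{equation}\label{eq:both}
c_4\eps^3n\le h(G)\le2\eps^3n+\log n .
\end{equation}
It follows that for some $\eps_0\in(0,1)$, \eqref{eq:both} has probability at least $1/2$ whenever $\eps\le\eps_0$ and $\eps^3n\ge1/\eps_0$. Otherwise, counterexamples for $\eps_0=1/2,1/3,\dots$ would form a sequence contradicting what we have just proved.

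By Lemma~\ref{lem:delete}, changing the edges at one vertex changes $h$ by at most $1$. So by vertex exposure, w.h.p.\ $|h(G)-\E h(G)|\le n^{2/3}$. If $\eps\le\eps_0$ is bounded away from zero, then \eqref{eq:both} thus holds w.h.p.\ up to an additive error $2n^{2/3}$, which is negligible.

Finally, suppose that $np\ge1+\eps_0$ and $p=o(1)$. Apply the preceding case to the subgraph induced by the first $\lfloor(1+\eps_0)/p\rfloor$ vertices. This gives $h(G)=\Omega(1/p)$ w.h.p., which proves (ii). Together with the trivial bound $\fc\le2^n$, it also proves (i) for $\eps\ge\eps_0$. Every sequence $\eps(n)$ in (i) has a subsequence covered by one of the three cases, so (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Only the first statement needs an argument. Take $\eps=K(\log n/n)^{1/3}$ with $K>0$ fixed. As above, w.h.p.\ deleting $O(\log n)$ vertices leaves at most one cycle in each component. This property passes to subgraphs, and hence to all smaller $p$. By Lemma~\ref{lem:delete}, it implies $h=O(\log n)$.
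\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Proposition~\ref{prop:gadget} and Lemma~\ref{lem:unfold} also imply the Sparse Graph Conjecture \cite[Conjecture 5.1]{BFP}. Indeed, $\Gamma(N)$ has bounded average degree, and its odd subdivisions are unfoldings.

Up to polynomial factors in the size, our bounds determine the order of the exponent for all $p$ in the uniform model, and for all $p=O(1/n)$ in the non-uniform model. They do not determine the leading constants. For $np\to\infty$, our exponent $\Omega(1/p)$ is within a factor $O(\log^2n)$ of the upper bound in \cite{BFP}. The argument given here does not remove that factor, and it gives no superpolynomial bound for constant $p$.

\end{document}
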